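# An elementary proof of the Le Merdy–Ricard–Roydor theorem on completely 1-complemented subspaces of Schatten spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy, Ricard and Roydor described the completely 1-complemented subspaces of the Schatten spaces $S^p$, $1\le p\ne2<\infty$, using the Arazy–Friedman classification of all contractive projections. We give a short direct proof of their full theorem, including $p=1$ and Hilbert spaces of any dimension. Beyond textbook facts about Schatten norms, it uses only Jensen's inequality and the polar decomposition. It also shows that it suffices to test the projection on $1\times2$ and $2\times1$ matrices.

## 1. Introduction

Let $H,K$ be complex Hilbert spaces and let $S^p=S^p(H,K)$ be the Schatten class of operators from $H$ to $K$. An $m\times n$ matrix with entries in $S^p$ is normed as an element of $S^p(H^n,K^m)$. A linear map between subspaces of Schatten classes is *$n$-contractive* (*$n$-isometric*) if its entrywise action on $n\times n$ matrices is contractive (isometric). It is *completely* contractive (isometric) if this holds for all $n$. We write $S^p_{I,J}=S^p(\ell^2_J,\ell^2_I)$ and regard $p$-direct sums as spaces of block diagonal operators. These are the conventions of [LRR].

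**Theorem.** *Let $1\le p<\infty$, $p\neq2$, and let $X\subset S^p(H,K)$ be a closed subspace. The following are equivalent.*

**(i)** *$X$ is the range of a completely contractive projection on $S^p$.*

**(ii)** *$X$ is the range of a 2-contractive projection on $S^p$.*

**(ii′)** *$X$ is the range of a projection $P$ on $S^p$ such that, for all $x,z\in S^p$,*
$$
\big\|[\,Px\ \ Pz\,]\big\|_p\le\big\|[\,x\ \ z\,]\big\|_p,\qquad
\left\|\begin{bmatrix}Px\\ Pz\end{bmatrix}\right\|_p\le\left\|\begin{bmatrix}x\\ z\end{bmatrix}\right\|_p. \tag{1}
$$

**(iii)** *There are sets $I_\alpha,J_\alpha$, Hilbert spaces $H_\alpha$, operators $a_\alpha\in S^p(H_\alpha)$, and isometries $U:\bigoplus_\alpha\ell^2_{J_\alpha}(H_\alpha)\to H$ and $V:\bigoplus_\alpha\ell^2_{I_\alpha}(H_\alpha)\to K$ such that*
$$
X=V\Big(\bigoplus\nolimits^p_\alpha S^p_{I_\alpha,J_\alpha}\otimes a_\alpha\Big)U^*.
$$

**(iv)** *$X$ is completely isometric to a space $\bigoplus^p_\alpha S^p_{I_\alpha,J_\alpha}$.*

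**(iv′)** *$X$ is 2-isometric to such a space.*

### Previous work

The equivalence of (i), (ii), (iii) and (iv) is the main theorem of Le Merdy, Ricard and Roydor [LRR, Theorem 1.1]. Their proof of (ii)⇒(iii) starts from the classification of all 1-complemented subspaces of $S^p$, which occupies two memoirs of Arazy and Friedman [AF2, AF3]. It then examines the rectangular, symmetric, antisymmetric, Hilbertian and spinorial cases, the last two through Fock spaces and Clifford algebras. Their proof of (iv)⇒(i) uses a structure theorem for isometries [AF1, JRS]. To my knowledge, this is the only previous proof of the whole theorem.

Several related results avoid the classification.

- Ng and Ozawa [NO] describe the completely 1-complemented subspaces of noncommutative $L^1$-spaces up to complete isometry.
- On general noncommutative $L^p$-spaces, Arhancet and Raynaud [AR] treat 2-positive contractive projections. Boffy [B] and Arhancet [A1] characterize the ranges of contractively decomposable projections.
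- The closest work is that of Arhancet [A2]. He proves directly that 2-contractive projections on noncommutative $L^p$-spaces are completely contractive when $p\in\{4,6,\frac43,\frac65\}$. For $1<p\ne2<\infty$ he proves this for *finite-rank* projections in the tracial case, and describes their ranges when $p>2$.

These results concern more general ambient spaces, but each restricts the exponent or the rank, or assumes an order condition on the projection.

### What is new

The contribution is a self-contained proof of the whole theorem. It uses no classification of projections or isometries, no Jordan or ternary structure theory, no conditional expectations and no modular groups. The formally weaker conditions (ii′) and (iv′) come at no extra cost.

For $p<2$, one derivative of (1) gives two algebraic properties of $X$ (Section 3). An argument in the style of Schur's lemma turns these into (iii) (Section 4). The case $p>2$ follows by duality (Section 5).

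Three ideas have precedents. Differentiation is a classical tool for contractive projections [An, AF3], and the comparison of a left and a right Hilbertian form, which we use for (P2) below, is central to [A2]. The duality step is classical [An, C]. Reading algebraic relations from orthogonality of $2\times2$ matrices is an idea of [JRS].

## 2. Preliminaries

We use the following textbook facts [M, S]: the ideal property of singular values, Hölder's inequality, trace duality, density of the finite-rank operators in $S^p$, and strict convexity of $S^p$ for $1<p<\infty$.

Let $\ell(x)$ be the projection onto the closure of the range of $x$, and let $r(x)=\ell(x^*)$. The operator norm is $\|\cdot\|_\infty$. We call $x$ and $y$ *orthogonal*, and write $x\perp y$, if $x^*y=0$ and $xy^*=0$. In that case
$$
x=\ell(x)(x+y)=(x+y)r(x), \tag{2}
$$
and $\|x+y\|_p^p=\|x\|_p^p+\|y\|_p^p$, $\ \|x+y\|_\infty=\max(\|x\|_\infty,\|y\|_\infty)$.

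The word "symmetrically" means that we apply the same argument to adjoints. Note that (1) passes from $P$ to $z\mapsto P(z^*)^*$.

**Polar decomposition.** Every nonzero $x\in S^p$ can be written $x=vau^*$, where $a\in S^p(L)$ is positive and injective on a Hilbert space $L$, and $v:L\to K$, $u:L\to H$ are isometries. We will use the following consequence.

> **(PD)** If $x_i^*x_k=\delta_{ik}\,x^*x$ for all $i,k$, then $x_i=v_iau^*$ for isometries $v_i:L\to K$ with mutually orthogonal ranges. Symmetrically, if $y_jy_l^*=\delta_{jl}\,xx^*$ for all $j,l$, then $y_j=vau_j^*$ for isometries $u_j:L\to H$ with mutually orthogonal ranges.

Indeed, define $v_i$ on the dense range of $a$ by $v_ia\xi=x_iu\xi$.

**Blocks.** Given such an $a$, and nonempty families of isometries $(v_i)_{i\in I}$ and $(u_j)_{j\in J}$, each with mutually orthogonal ranges, we call
$$
\mathcal B=\overline{\operatorname{span}}\{v_iau_j^*:i\in I,\ j\in J\}
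$$
a *block*. Its *supports* are the projections $E=\sum_iv_iv_i^*$ and $F=\sum_ju_ju_j^*$.

Condition (iii) says exactly that **$X$ is the closed span of mutually orthogonal blocks**. In one direction, assemble the $v_i$ of all blocks into $V$ and the $u_j$ into $U$. In the other, discard zero summands and use polar decomposition to make each $a_\alpha$ positive and injective.

**Lemma 1** (Peierls' inequality). *Let $C\ge0$ be compact with $\operatorname{tr}C^s<\infty$, and let $(\eta_k)$ be an orthonormal basis. If $0<s<1$, then*
$$\operatorname{tr}C^s\le\sum_k\langle C\eta_k,\eta_k\rangle^s.$$
*If $s>1$, the reverse inequality holds. In both cases, equality holds if and only if every $\eta_k$ is an eigenvector of $C$.*

*Proof.* Jensen's inequality for the spectral measure of $C$ at $\eta_k$ compares $\langle C^s\eta_k,\eta_k\rangle$ with $\langle C\eta_k,\eta_k\rangle^s$. Equality holds exactly when that measure is a point mass. Sum over $k$. ∎

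## 3. Two properties of the range

In this section $1\le p<2$. Given $x\in S^p$, choose orthonormal bases $(\eta_k)$ of $K$ and $(\xi_m)$ of $H$ with
$$|x^*|\eta_k=\sigma_k\eta_k,\qquad |x|\xi_m=\tau_m\xi_m.$$
For $z\in S^p$ write $z_{km}=\langle z\xi_m,\eta_k\rangle$, and let $\varepsilon_{km}$ be the corresponding matrix units. With the conventions $0^{p-2}=\infty$ and $\infty\cdot0=0$, put
$$
q(z)=\sum_{k,m}\sigma_k^{p-2}|z_{km}|^2,\qquad q'(z)=\sum_{k,m}\tau_m^{p-2}|z_{km}|^2.
$$

**Lemma 2.** *For every $z\in S^p$ we have, in $[0,\infty]$,*
$$
\lim_{t\downarrow0}\frac{\|[\,x\ \ \sqrt t\,z\,]\|_p^p-\|x\|_p^p}{t}=\frac p2\,q(z).
$$
*Symmetrically, the same holds for columns with $q'$ in place of $q$.*

*Proof.* Put $s=p/2<1$, $A=xx^*$, $B=zz^*$ and $C=A+tB$. The numerator is $D(t)=\operatorname{tr}C^s-\operatorname{tr}A^s$. By Lemma 1 and concavity,
$$
D(t)\le\sum_k\Big[\big(\sigma_k^2+t\|z^*\eta_k\|^2\big)^s-\sigma_k^{2s}\Big]\le st\,q(z).
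$$
For the lower bound, take an orthonormal basis $(\zeta_k)$ with $C\zeta_k=\gamma_k\zeta_k$, and put $\beta_k=\langle B\zeta_k,\zeta_k\rangle$. Lemma 1 applied to $A$, and concavity again, give for every $\delta>0$
$$
D(t)\ge\sum_k\big[\gamma_k^s-(\gamma_k-t\beta_k)^s\big]\ge st\sum_k(\gamma_k+\delta)^{s-1}\beta_k
=st\operatorname{tr}\big((C+\delta)^{s-1}B\big).
$$
The operator $B$ is trace class, and $(C+\delta)^{s-1}\to(A+\delta)^{s-1}$ in norm as $t\downarrow0$. Hence
$$\liminf_{t\downarrow0}D(t)/t\ge s\sum_k(\sigma_k^2+\delta)^{s-1}\|z^*\eta_k\|^2.$$
As $\delta\downarrow0$, the right side increases to $s\,q(z)$. ∎

**Proposition 3.** *Let $1\le p<2$ and let $X$ be the range of a projection $P$ satisfying (1). For every $x\in X$, with $e=\ell(x)$ and $f=r(x)$, the following hold.*

**(P1)** *$eX\subset X$ and $Xf\subset X$.*

**(P2)** *$eXf$ is the closed span of those $y\in eXf$ that satisfy*
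$$|x^*|\,y=\lambda\,y\,|x|\quad\text{for some }\lambda>0. \tag{3}$$

*Proof.* By (1), $P$ is contractive. Since $Px=x$, Lemma 2 and (1) give
$$
q(Pz)\le q(z),\qquad q'(Pz)\le q'(z)\qquad(z\in S^p). \tag{4}
$$

(P1). If $\sigma_k>0$, then $q(P\varepsilon_{km})\le q(\varepsilon_{km})<\infty$, which forces $P\varepsilon_{km}\in eS^p$. These $\varepsilon_{km}$ span a dense subspace of $eS^p$. Thus $P(eS^p)\subset eS^p$, and symmetrically $P(S^pf)\subset S^pf$.

Let $y\in X$ and put $w=P((1-e)y)=y-P(ey)$. Then $(1-e)w=(1-e)y$, so $\|w\|_p\le\|(1-e)w\|_p$. Each singular value of $(1-e)w$ is at most the corresponding one of $w$, so they all coincide. Therefore
$$\|ew\|_2^2=\|w\|_2^2-\|(1-e)w\|_2^2=0.$$
Hence $(1-e)y=w\in X$, and so $ey\in X$. Symmetrically, $yf\in X$.

(P2). We now know that $eXf=P(eS^pf)$. So $eXf$ is the closed span of the elements $y=P\varepsilon_{km}$ with $\sigma_k,\tau_m>0$. We show that each of them satisfies (3).

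A contractive projection on an inner product space has its range orthogonal to its kernel, so it is symmetric. By (4), this applies to $P$ on $\{q<\infty\}$ and on $\{q'<\infty\}$, with the inner products defined by $q$ and $q'$. Let $\sigma_i,\tau_j>0$ and put $z=P\varepsilon_{ij}$. The two symmetry relations for the pair $\varepsilon_{km},\varepsilon_{ij}$ read
$$
\sigma_i^{p-2}\,y_{ij}=\sigma_k^{p-2}\,\overline{z_{km}},\qquad
\tau_j^{p-2}\,y_{ij}=\tau_m^{p-2}\,\overline{z_{km}}.
$$
If $y_{ij}\neq0$, dividing gives $\sigma_i/\tau_j=\sigma_k/\tau_m$. The entries $y_{ij}$ with $\sigma_i\tau_j=0$ vanish because $y=eyf$. So (3) holds with $\lambda=\sigma_k/\tau_m$. ∎

## 4. From the two properties to blocks

**Proposition 4.** *If a closed subspace $X\subset S^p$ satisfies (P1) and (P2) for every $x\in X$, then $X$ is the closed span of mutually orthogonal blocks.*

Fix such an $X$. Both hypotheses pass to the space of adjoints. Call a nonzero $x\in X$ an *atom* if it is not the sum of two nonzero orthogonal elements of $X$. For an atom $x$ we keep the notation $e=\ell(x)$, $f=r(x)$.

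**Step 1.** *For every nonzero $z\in X$ there is an atom $x$ with $x\perp z-x$.*

The set
$$\mathcal D=\{x\in X:\ x\perp z-x,\ \|x\|_\infty=\|z\|_\infty\}$$
is closed and bounded in $S^p$, and contains $z$. For $x\in\mathcal D$ we have $x=\ell(x)z=zr(x)$ by (2). So for finite-rank projections $g,h$,
$$
\|x-gxh\|_p\le\|(1-g)x\|_p+\|x(1-h)\|_p\le\|(1-g)z\|_p+\|z(1-h)\|_p .
$$
The last bound does not depend on $x$ and can be made arbitrarily small. Thus $\mathcal D$ is compact.

Choose $x\in\mathcal D$ with $\|x\|_p$ minimal. Suppose $x=x_1+x_2$ with $x_1\perp x_2$ in $X$. We may assume $\|x_1\|_\infty=\|x\|_\infty$. By (2), the elements $x_1,x_2,z-x$ are mutually orthogonal, so $x_1\in\mathcal D$. Minimality gives $x_2=0$.

**Step 2.** *If $x$ is an atom, then $eXf=\mathbb Cx$.*

Let $0\ne y\in eXf$ satisfy (3). The range of $y$ is invariant under $|x^*|$, so $g=\ell(y)$ commutes with $xx^*$. Hence $gx\perp(1-g)x$. Both terms lie in $X$ by (P1), and $gx\neq0$ because $0\ne g\le e$. Since $x$ is an atom, $gx=x$. Together with the symmetric argument, this shows that
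$$
\ell(y)=e\ \text{ and }\ r(y)=f\quad\text{for every nonzero }y\in eXf\text{ satisfying (3).} \tag{5}
$$

Put $\sigma=\|x\|_\infty$, $M=\ker(|x|-\sigma)\subset fH$ and $N=\ker(|x^*|-\sigma)$. These spaces are nonzero and finite-dimensional, and $x:M\to N$ is bijective. Let $0\ne\xi\in M$. Then $y\xi\neq0$ by (5), and $|x^*|y\xi=\lambda\sigma\,y\xi$ by (3). Thus $\lambda\le1$. Symmetrically, $\lambda^{-1}\le1$.

So $\lambda=1$ and $yM\subset N$. Let $\mu$ be an eigenvalue of $(x|_M)^{-1}y|_M$. Then $y-\mu x\in eXf$ satisfies (3) with $\lambda=1$ and kills a nonzero vector of $fH$. By (5), $y=\mu x$. Now (P2) gives the claim.

**Step 3.** *If $x$ is an atom, then $y^*y\in\mathbb C\,x^*x$ for every $y\in Xf$.*

Let $0\ne y\in Xf$. By (P1), $xr(y)$ is a nonzero element of $eXf=\mathbb Cx$, so $r(y)=f$. In particular, no two nonzero elements of $Xf$ are orthogonal. By (2), any orthogonal summands of $y$ in $X$ lie in $Xf$. Hence $y$ is an atom.

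Step 2, applied to $y$ and to $x$, gives $\ell(y)x\in\mathbb Cy$ and $ey\in\mathbb Cx$. Consequently
$$
y^*x=y^*\ell(y)x\in\mathbb C\,y^*y\qquad\text{and}\qquad y^*x=(ey)^*x\in\mathbb C\,x^*x .
$$
This proves the claim when $y^*x\neq0$. If $y^*x=0$, apply that case to $y+x$ and use $(y+x)^*(y+x)=y^*y+x^*x$.

**Step 4.** *Every atom $x$ lies in a block $\mathcal B\subset X$ whose supports satisfy $EX=\mathcal B=XF$.*

Write $x=vau^*$ as in Section 2. By Step 3 and polarization, the formula $z^*y=\langle y,z\rangle\,x^*x$ defines an inner product on the closed space $Xf=X\cap S^pf$. Its norm is $\|y\|_p/\|x\|_p$, so $Xf$ is a Hilbert space. Choose an orthonormal basis $(x_i)_{i\in I}$ containing $x_0=x$. By (PD), $x_i=v_iau^*$, where the $v_i$ are isometries with orthogonal ranges and $v_0=v$. Symmetrically,
$$
eX=\overline{\operatorname{span}}\{vau_j^*:j\in J\},
$$
where the $u_j$ are isometries with orthogonal ranges and $u_0=u$. Let $\mathcal B$ be the block spanned by the $v_iau_j^*$.

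For $i\ne0$ we have $\ell(x_i)=v_iv_i^*$ and $\ell(x+x_i)=\frac12(v+v_i)(v+v_i)^*$. Hence
$$
v_iv^*=2\,\ell(x_i)\,\ell(x+x_i)\,\ell(x).
$$
By (P1), $X$ is invariant under left multiplication by $v_iv^*$ and by its adjoint $vv_i^*$. This also holds for $i=0$. These two multiplications are mutually inverse isometries between $eX$ and $v_iv_i^*X$. Therefore
$$
v_iv_i^*X=\overline{\operatorname{span}}\{v_iau_j^*:j\in J\}\subset X.
$$
Since $Ey=\sum_iv_iv_i^*y$ converges in $S^p$ for each $y\in X$, we get $EX=\mathcal B\subset X$. Symmetrically, $XF=\mathcal B$.

**Step 5.** *Proof of Proposition 4.*

By Zorn's lemma, choose a maximal family of mutually orthogonal blocks $\mathcal B_\alpha\subset X$ whose supports satisfy $E_\alpha X=\mathcal B_\alpha=XF_\alpha$. Let $X_0$ be their closed span, and put $\widehat E=\sum E_\alpha$, $\widehat F=\sum F_\alpha$. For $y\in X$ we have $E_\alpha y=E_\alpha yF_\alpha=yF_\alpha$, so
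$$
\widehat Ey=y\widehat F\in X_0\qquad(y\in X). \tag{6}
$$
Suppose that $y\in X\setminus X_0$. Apply Step 1 to $z=y-\widehat Ey=y-y\widehat F$. By (2), the resulting atom $x=vau^*$ satisfies $\widehat Ex=0=x\widehat F$. That is, $\widehat Ev=0$ and $u^*\widehat F=0$. For the block of Step 4, (6) gives
$$
\widehat Ev_iau^*=v_iau^*\widehat F=0,\qquad vau_j^*\widehat F=\widehat Evau_j^*=0 .
$$
Thus $\widehat Ev_i=0$ and $\widehat Fu_j=0$ for all $i,j$. This block is therefore orthogonal to every $\mathcal B_\alpha$, contradicting maximality. Hence $X=X_0$. ∎

## 5. Proof of the theorem

The implications (i)⇒(ii) and (iv)⇒(iv′) are trivial, and (ii)⇒(ii′) follows by padding rows and columns with zeros. It remains to prove that (ii′) and (iv′) each imply (iii), and that (iii) implies (i) and (iv). Let $p'$ be the conjugate exponent of $p$. Duality is taken with respect to $\operatorname{tr}(y^*z)$.

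### (ii′)⇒(iii)

For $1\le p<2$, combine Propositions 3 and 4.

Let $p>2$. The adjoint $Q$ of $P$ is a projection on $S^{p'}$ satisfying (1). So its range has the form
$$Y=V\Big(\bigoplus\nolimits_\alpha^{p'}S^{p'}_{I_\alpha,J_\alpha}\otimes b_\alpha\Big)U^*,\qquad b_\alpha\ge0,\quad\|b_\alpha\|_{p'}=1.$$
For $z\in S^p$ with polar decomposition $z=w|z|$, put $N_pz=w|z|^{p-1}$. The maps $N_p$ and $N_{p'}$ are mutually inverse. By strict convexity, $N_pz$ is the only $y\in S^{p'}$ with
$$\|y\|_{p'}\le\|z\|_p^{p-1}\qquad\text{and}\qquad\operatorname{tr}(y^*z)=\|z\|_p^p.$$
If $z\in X$, then $QN_pz$ also has these two properties, so $N_pz\in Y$. In the same way $N_{p'}Y\subset X$. Hence $X=N_{p'}Y$. Now
$$
N_{p'}\Big(V\big(\textstyle\bigoplus_\alpha w_\alpha\otimes b_\alpha\big)U^*\Big)
=V\big(\textstyle\bigoplus_\alpha N_{p'}w_\alpha\otimes b_\alpha^{\,p'-1}\big)U^*,
$$
and $N_{p'}$ maps $\bigoplus^{p'}S^{p'}_{I_\alpha,J_\alpha}$ onto $\bigoplus^pS^p_{I_\alpha,J_\alpha}$. So (iii) holds with $a_\alpha=b_\alpha^{\,p'-1}$.

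### (iv′)⇒(iii)

For Schatten $p$-class operators $b,c$ with the same target space,
$$
\|[\,b\ \ c\,]\|_p^p=\|b\|_p^p+\|c\|_p^p\iff b^*c=0. \tag{7}
$$
This is the equality case of Lemma 1 for $s=p/2$ and $C=\begin{bmatrix}b^*b&b^*c\\c^*b&c^*c\end{bmatrix}$, in a basis formed by joining eigenbases of $b^*b$ and $c^*c$.

Take $b=\begin{bmatrix}x\\y\end{bmatrix}$ and $c=\begin{bmatrix}z\\-w\end{bmatrix}$. Then (7) expresses the relation $x^*z=y^*w$ through norms of $2\times2$ matrices. So a 2-isometry preserves all relations $x^*z=y^*w$, and symmetrically all relations $xz^*=yw^*$. In particular it preserves orthogonality.

Let $T:\bigoplus^pS^p_{I_\alpha,J_\alpha}\to X$ be a surjective 2-isometry. The images of the summands are mutually orthogonal. So it suffices to show that the image of one nonzero summand $S^p_{I,J}$ is a block. Let $t_{ij}$ be the images of its matrix units, and fix indices $0\in I$ and $0\in J$. The relations between matrix units give
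$$
t_{ij}^*t_{kl}=\delta_{ik}\,t_{0j}^*t_{0l},\qquad t_{ij}t_{kl}^*=\delta_{jl}\,t_{i0}t_{k0}^* .
$$
Write $t_{00}=vau^*$. By (PD), $t_{i0}=v_iau^*$ and $t_{0j}=vau_j^*$, for two families of isometries with orthogonal ranges. The relation $t_{i0}^*t_{ij}=t_{00}^*t_{0j}$ reads $uav_i^*t_{ij}=ua^2u_j^*$, so $v_i^*t_{ij}=au_j^*$. The relation $t_{ij}t_{ij}^*=t_{i0}t_{i0}^*$ gives $\ell(t_{ij})=v_iv_i^*$. Hence $t_{ij}=v_iau_j^*$, and $T(S^p_{I,J})$ is a block.

### (iii)⇒(i) and (iv)

We may take each $a_\alpha$ positive and injective, with $\|a_\alpha\|_p=1$. Put $Z^p=\bigoplus^pS^p_{I_\alpha,J_\alpha}$. Schatten norms are multiplicative on tensor products, so
$$
Tw=V\big(\textstyle\bigoplus_\alpha w_\alpha\otimes a_\alpha\big)U^*,\qquad
T'w=V\big(\textstyle\bigoplus_\alpha w_\alpha\otimes a_\alpha^{p-1}\big)U^*
$$
define an isometry $T$ of $Z^p$ onto $X$ and an isometry $T':Z^{p'}\to S^{p'}$. For $p=1$, read $a_\alpha^0=1$, let $Z^\infty$ be the $c_0$-sum of the spaces of compact operators, and let $T'$ take values in $B(H,K)$.

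Since $Z^p$ is the dual of $Z^{p'}$, the formula
$$
\operatorname{tr}(w^*Rz)=\operatorname{tr}\big((T'w)^*z\big)\qquad(w\in Z^{p'},\ z\in S^p)
$$
defines a contraction $R:S^p\to Z^p$. It satisfies $RT=\mathrm{id}$ because $\operatorname{tr}a_\alpha^p=1$.

The entrywise actions of $T$ and $R$ on $n\times n$ matrices are maps of the same form. One replaces $I_\alpha,J_\alpha$ by their products with $\{1,\dots,n\}$, and $U,V$ by $1_n\otimes U,\ 1_n\otimes V$. Thus $T$ is a complete isometry, which gives (iv). Also $TR$ is a completely contractive projection onto $X$, which gives (i). The theorem is proved. ∎
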